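\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{\textsf{Theorem}}[section]
\newtheorem{prop}{\textsf{Proposition}}[section]
\newtheorem{rem}{\textsf{Remark}}
\newcommand{\pro}{{\sc Proof}.~}
\newcommand{\fin}{\hfill$\square$\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title{\normalsize\bf ON EXTREMAL FUNCTIONS FOR THE CRITICAL EMBEDDING\\
OF SOBOLEV AND SLOBODECKIJ SPACES IN ${\cal C}^1$ DOMAINS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $n\ge2$. We write $x=(x',x_n)$ for points of $\R^n$ and put $H=\{x_n>0\}$.
The exponents $0<s\le1$ and $1<p<\frac ns$ are fixed throughout, and
$$q=\frac{np}{n-sp},\qquad \theta=\frac pq,\qquad \gamma=\frac{n-sp}{p-1}.$$
For a function $u$ on an open set $D$ we define
$$[u]_D^p=\int\limits_D\!\int\limits_D\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dxdy\quad(s<1),
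\qquad [u]_D^p=\int\limits_D|\nabla u|^p\,dx\quad(s=1).$$
If $D$ is $\R^n$ or a half-space, $S(D)$ is the infimum of $[u]_D^p/\|u\|_{q,D}^p$ over
$L_q(D)\setminus\{0\}$. No boundary condition is imposed. We abbreviate $S_+=S(H)$.

\begin{prop}\label{P0}
We have $0<S_+<S(\R^n)$.
\end{prop}

\pro The Sobolev inequality says that $S(\R^n)>0$. Even reflection multiplies $[u]^p$ by at most $4$,
so $S_+>0$. Cutting $\R^n$ by a hyperplane which halves $\int|u|^q$, we get
$S(\R^n)\ge2^{1-\theta}S_+$.\fin

For a bounded Lipschitz domain $\Omega$, the space $W^s_p(\Omega)$ is embedded into $L_p(\Omega)$
compactly and into $L_q(\Omega)$ noncompactly, see \cite{DPV}. The subject of this paper is the
existence of a minimizer in the problem
\begin{equation}\label{main}
S(\Omega,\lambda)=\inf_{u\in W^s_p(\Omega)\setminus\{0\}}
\frac{[u]_\Omega^p+\lambda\|u\|_{p,\Omega}^p}{\|u\|_{q,\Omega}^p},\qquad\lambda>0.
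\end{equation}
Up to a factor, minimizers are the least energy solutions of the critical Neumann problem for the
$p$-Laplacian ($s=1$) or for the regional fractional $p$-Laplacian ($s<1$). Increasing $\lambda$
is equivalent to dilating $\Omega$. In a ${\cal C}^1$ domain a minimizer exists as soon as
$S(\Omega,\lambda)<S_+$. For small $\lambda$ this inequality is provided by constant functions,
so the question concerns large $\lambda$.

For $s=1$, $p=2$, $n\ge3$, Adimurthi and Mancini \cite{AM} and Wang \cite{W} proved that a minimizer
exists for every $\lambda$ if $\partial\Omega\in{\cal C}^2$. Demyanov and Nazarov \cite{DN} extended
this to $p\le\frac{n+1}2$ and slightly beyond, with a margin depending on the data. They also gave
examples of non-attainability on special manifolds. These proofs place the explicit
Aubin--Talenti function \cite{Au,Ta} at a boundary point of positive mean curvature. A general
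${\cal C}^1$ boundary may have no curvature at any point.

For $s<1$ there is a second obstacle: no formula for the extremal function in the half-space is
known. Its existence for $p=2$ is due to Musina and Nazarov \cite{MN}, and we know of no published
result on (\ref{main}) with large $\lambda$. Other fractional problems have been studied for $p=2$.
See \cite{Us} for the spectral Neumann Laplacian, \cite{GT,CTW,DDPV} for the exterior Neumann
condition, and \cite{FJX} for the regional Laplacian with the Dirichlet condition.\medskip

We show that the answer is governed by the condition
\begin{equation}\label{cond}
\frac1s\le p\le\frac{n+1}{s+1},\qquad\mbox{that is,}\qquad\min\{sp,\gamma\}\ge1.
\end{equation}
Under (\ref{cond}), a minimizer exists {\bf in every bounded ${\cal C}^1$ domain and for every
$\lambda>0$}. To our knowledge, this is new even for the Laplacian. If (\ref{cond}) fails, then
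{\bf in every bounded ${\cal C}^{1,1}$ domain} there is no minimizer for large $\lambda$.

The existence proof rests on two arguments. The first one gives the sign of the curvature term.
By means of a conformal vector field, we express this term through the mean heights of the energy
and of the mass of the half-space extremal. These heights are compared by applying the sharp
inequality in all the half-spaces $\{x_n>h\}$. The second argument replaces the smoothness of
$\partial\Omega$. Instead of expanding the quotient for one test function, we average it over
translations, rotations and dilations with a suitable weight.

Test functions obtained by bending a non-explicit half-space extremal, with spherical means of the
boundary graph in place of the curvature, were used for a Dirichlet problem in \cite{N}. There the
means have to be regularly varying, and the mean square of the slope is restricted. The averaging
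makes assumptions of this kind unnecessary here.\medskip

Section \ref{half} contains the compactness criterion and the properties of the half-space extremal.
In Section \ref{bounded} we state the main theorems and reduce them to four estimates, which are
derived in Sections \ref{test}--\ref{large}.\medskip

We use the following notation. $B_r$ is the ball of radius $r$ about the origin, and
$\eta_r(x)=\eta_1(x/r)$ is a smooth function with values in $[0,1]$, equal to $1$ in $B_r$ and to $0$
outside $B_{2r}$. We put $a\vee b=\max\{a,b\}$. The letters $c,C$ stand for positive constants whose
values may change.

By $E_u$ we denote the symmetric measure on $D\times D$ with density
$|u(x)-u(y)|^p|x-y|^{-n-sp}$. For $s=1$ it is the measure $|\nabla u|^pdx$ placed on the diagonal
$y=x$. In both cases its total mass is $[u]_D^p$. Finally,
$$T_u(r)=E_u\{|x|\vee|y|>r\}+\int\limits_{D\setminus B_r}|u|^q\,dx,\qquad
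N_u(r)=\frac1{r^{sp}}\int\limits_D\frac{|u|^p\,dx}{(1+|x|/r)^{n+sp}}.$$
Note that $N_u(2r)\asymp N_u(r)$, and that $N_u(r)\to0$ as $r\to\infty$ if $u\in L_q(D)$.

\section{The compactness criterion and the problem in the half-space}\label{half}

We begin with three elementary operations.\medskip

{\it Cutting off.} Put $|\nabla^s\eta|^p(x)=\int_{\R^n}|\eta(x)-\eta(y)|^p|x-y|^{-n-sp}dy$ for $s<1$
and $\nabla^1=\nabla$. For $\eta\ge0$ we have
\begin{equation}\label{leib}
[\eta u]_D\le\Big(\int\eta^p(y)\,dE_u\Big)^{\frac1p}+
\Big(\int_D|u|^p|\nabla^s\eta|^p\,dx\Big)^{\frac1p}.
\end{equation}
If $\eta=\eta_r$ or $\eta=1-\eta_r$, the last integral is at most $CN_u(r)$. The same pointwise
bound, used outside $B_r\times B_r$ only, gives
\begin{equation}\label{cut}
E_{\eta_ru}=E_u\ \mbox{ on }B_r\times B_r,\qquad
E_{\eta_ru}\{|x|\vee|y|>r\}\le C\big(T_u(r)+N_u(r)\big).
\end{equation}

{\it Changing the domain.} If $v=0$ outside $B_r$ and $D\cap B_{2r}=D'\cap B_{2r}$, then
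\begin{equation}\label{dom}
[v]_{D'}^p\le[v]_D^p+Cr^{-sp}\|v\|_p^p.
\end{equation}

{\it Changing variables.} Let $X$ be a vector field whose Lipschitz constant does not exceed a small
$c(n,s,p)$. Let $\Theta(x)=x+X(x)$ and $v=u\circ\Theta^{-1}$. Then
\begin{equation}\label{change}
\begin{gathered}
{}[v]_{\Theta(D)}^p=\int\big(1+j_X+O(|X|_*^2)\big)\,dE_u,\\
\|v\|_{q,\Theta(D)}^q=\int_D|u|^q\big(1+\dv X+O(|\nabla X|^2)\big)\,dx.
\end{gathered}
\end{equation}
Here for $s<1$
$$j_X=\dv X(x)+\dv X(y)-(n+sp)\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},$$
$$|X|_*=|\nabla X(x)|+|\nabla X(y)|+\frac{|X(x)-X(y)|}{|x-y|}.$$
For $s=1$ we have $j_X=\dv X-p\,e\cdot(\nabla X)e$ with $e=\nabla u/|\nabla u|$, and
$|X|_*=|\nabla X|$. In both cases $j_X$ is linear in $X$, and $|j_X|\le C|X|_*$.\medskip

For $s=1$ the next statement is essentially contained in \cite{Ch,Ls}.

\begin{prop}\label{P1}
Let $\Omega$ be a bounded ${\cal C}^1$ domain, and put
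${\cal M}_u(r)=\max_{x\in\R^n}\int_{\Omega\cap(x+B_r)}|u|^q$.

{\bf 1}. For $0<\kappa<1$ and $0<r\le r(\kappa)$,
\begin{equation}\label{local}
(1-\kappa)S_+\|u\|_q^q\le{\cal M}_u^{1-\theta}(r)\big([u]_\Omega^p+C(\kappa)r^{-sp}\|u\|_p^p\big).
\end{equation}

{\bf 2}. $S(\Omega,\lambda)\le S_+$. If this inequality is strict, (\ref{main}) has a minimizer.
\end{prop}

\pro {\bf 1}. Take functions $\chi_j\ge0$ with $\sum\chi_j^p=1$ and $|\nabla\chi_j|\le C/r$, supported
in balls of radius $r$ with bounded overlap. Then $\sum|\nabla^s\chi_j|^p\le Cr^{-sp}$. If such a ball
meets $\Omega$, then in the doubled ball $\Omega$ coincides with an epigraph whose Lipschitz constant
is $o(1)$ as $r\to0$. By (\ref{dom}) and (\ref{change}),
$$(1-o(1))S_+\|\chi_ju\|_q^p\le[\chi_ju]_\Omega^p+Cr^{-sp}\|\chi_ju\|_p^p.$$
By the H\"older inequality, $\int\chi_j^p|u|^q\le{\cal M}_u^{1-\theta}(r)\|\chi_ju\|_q^p$.
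It remains to sum over $j$ and to use (\ref{leib}).

{\bf 2}. By (\ref{cut}), there are almost optimal functions in $H$ with bounded support. We
concentrate such a function by dilation and transplant it to a boundary point of $\Omega$. Its
$L_p$ norm tends to zero, so (\ref{dom}) and (\ref{change}) give $S(\Omega,\lambda)\le S_+$.

Let $u_k\rightharpoonup u$ be a minimizing sequence with $\|u_k\|_q=1$, and put $a=\|u\|_q^q$.
For $s<1$ we apply the Brezis--Lieb lemma \cite{BL} to $u_k$ and to its difference quotients, and
(\ref{local}) to $u_k-u$. This yields
$$S(\Omega,\lambda)\ge S(\Omega,\lambda)a^\theta+S_+(1-a)^\theta.$$
For $s=1$ the same inequality follows from (\ref{local}) by the concentration-compactness lemma
\cite{Ls}. If $S(\Omega,\lambda)<S_+$, it forces $a=1$, and $u$ is a minimizer.\fin

\begin{prop}\label{P2}
The constant $S_+$ is attained.
\end{prop}

\pro For $s=1$ it is attained at $(1+|x|^{\frac p{p-1}})^{1-\frac np}$, by \cite{Au,Ta} and
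reflection. Let $s<1$, and let $u\ge0$, $\|u\|_q=1$, $[u]_H^p\le2S_+$. Put
$$u^{(j)}=\min\{(u-2^j)_+,2^j\},\qquad \alpha_j=2^{jq}\,|\{u>2^{j+1}\}|,\qquad j\in\mathbb Z.$$
Then $\sum\alpha_j\ge c$ and $S_+\sum\alpha_j^\theta\le\sum[u^{(j)}]^p\le[u]^p$. Hence
$\alpha_j\ge c$ for some $j$, and after a dilation $j=0$. The function $v=u^{(0)}$ is then bounded in
$W^s_p(H)$, and $\|v\|_q\ge c$. Summing the embedding inequalities over the unit lattice cubes
$Q\subset H$, we get $\|v\|_q^q\le C\sup_Q\|v\|_{q,Q}^{q-p}$. Thus
$\int_Qu^p\ge\int_Qv^q\ge c$ for some $Q$.

We apply this to a minimizing sequence and translate the cubes to a fixed one. Along a subsequence we
obtain functions $u_k$ on half-spaces $H_k$, which either coincide or increase to $\R^n$. Moreover,
$u_k\to u\ne0$ a.e.\ in $H_\infty=\bigcup H_k$. With $a=\|u\|_q^q>0$, the Brezis--Lieb lemma gives
$S_+\ge S(H_\infty)a^\theta+S_+(1-a)^\theta$. By Proposition \ref{P0}, $H_\infty$ is a half-space and
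$a=1$.\fin

A minimizer $u\ge0$ with $\|u\|_q=1$ will be called {\it normalized}. It satisfies
\begin{equation}\label{EL}
{\cal E}(u,v)+\lambda\int_Du^{p-1}v\,dx=S\int_Du^{q-1}v\,dx,\qquad
{\cal E}(u,v):=\frac1p\frac d{d\tau}[u+\tau v]_D^p\Big|_{\tau=0}.
\end{equation}
Here either $D=H$, $\lambda=0$, $S=S_+$, or $D=\Omega$, $S=S(\Omega,\lambda)$. The first estimate below
comes from a truncation argument that is familiar for entire solutions, cf.\ \cite{BMS}.

\begin{prop}\label{P3}
Let $u$ be a normalized minimizer in $H$, or in a bounded ${\cal C}^1$ domain with $\lambda\ge1$.
Put $t=\frac n\gamma=q-\frac qp$.

{\bf 1}. The number $\mu$ defined by $\mu^{p-1}=\int_Du^{q-1}$ is finite, and
\begin{equation}\label{weak}
|\{u>k\}|\le C(\mu/k)^t,\qquad k>0.
\end{equation}

{\bf 2}. There is $\kappa_0\in(0,1)$ such that $\int_{D\setminus B_r}u^q\le\kappa_0$ implies
\begin{equation}\label{cacc}
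\int_{D\setminus B_r}u^{q-1}\le\tfrac12\mu^{p-1},\qquad
T_u(2r)+\|u\|^p_{q,D\setminus B_{2r}}\le CN_u(r).
\end{equation}
The constants depend neither on $\lambda$ nor on the position of the origin.
\end{prop}

\pro {\bf 1}. Suppose that $g\ge0$ and $|\{g>k\}|\le Ak^{-t}$ for all $k$. Then
$\int g^{q-1}\le CAk^{\frac qp-1}+k^{-1}\int g^q$, and optimizing in $k$ we get
\begin{equation}\label{interp}
\int g^{q-1}\le CA^\theta\Big(\int g^q\Big)^{1-\theta}.
\end{equation}
We test (\ref{EL}) with $v_k=\min\{u,k\}$. Since ${\cal E}(u,v_k)\ge[v_k]^p$,
\begin{equation}\label{trunc}
k^p|\{u>k\}|^\theta\le\|v_k\|_q^p\le C\int u^{q-1}v_k.
\end{equation}
This gives (\ref{weak}) provided $\mu<\infty$, which needs a proof only for $D=H$.

Put $I(k)=\int_{u>k}u^{q-1}<\infty$. The right-hand side of (\ref{trunc}) is at most
$C\|v_k\|_q^q+CkI(k)$. For $k\le k_0$ with $k_0$ small, the first term is absorbed, whence
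$|\{u>k\}|\le CI^{1/\theta}(k)k^{-t}$. Therefore (\ref{interp}) applies to the restriction of $u$ to
$\{k<u\le k_0\}$, with $A=CI^{1/\theta}(k)$. For small $k_0$ it gives $I(k)-I(k_0)\le\frac12I(k)$.
So $I$ is bounded.

{\bf 2}. The first inequality in (\ref{cacc}) follows from (\ref{weak}) and (\ref{interp}).
For $a,b,\xi,\zeta\ge0$ the Young inequality gives
\begin{equation}\label{alg}
|a-b|^{p-2}(a-b)(\xi^pa-\zeta^pb)\ge\tfrac12(\xi\vee\zeta)^p|a-b|^p-C(a^p+b^p)|\xi-\zeta|^p.
\end{equation}
We test (\ref{EL}) with $\eta^pu$, where $\eta=1-\eta_r$. By (\ref{alg}), or by its usual differential
version if $s=1$,
$$Y:=\int(\eta(x)\vee\eta(y))^p\,dE_u+\lambda\|\eta u\|_p^p\le
C\kappa_0^{1-\theta}\|\eta u\|_q^p+CN_u(r).$$
By (\ref{leib}) and the embedding theorem, $\|\eta u\|_q^p\le C(Y+N_u(r))$. For small $\kappa_0$ we
conclude that $Y+\|\eta u\|_q^p\le CN_u(r)$.\fin

From now on $U$ is a fixed normalized minimizer in $H$. For $s=1$ it is a multiple of the explicit
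function above. We introduce the probability measures $\nu=E_U/S_+$ and $dm=U^qdx$, and put
$$\sigma(A)=\nu(A\times H)+m(A),\qquad N(r)=N_U(r\vee1),\qquad P(r)=\int_0^rN(\rho)\,d\rho.$$
By (\ref{cacc}),
\begin{equation}\label{tail}
T_U(r)+\|U\|^p_{q,H\setminus B_r}\le CN(r),\qquad r>0.
\end{equation}
The next statement is all that we need to know about $U$ near $\partial H$.

\begin{prop}\label{P4}
We have
\begin{equation}\label{point}
U^p(x)\le C(1+|x|)^{sp-n}N(|x|),
\end{equation}
and for all $h>0$, $r\ge1$,
\begin{equation}\label{slab}
\sigma\{x_n<h,\ |x'|\le2\}\le Ch,\qquad
\sigma\{x_n<h,\ r\le|x'|\le2r\}\le C\,\frac hr\,N(r).
\end{equation}
\end{prop}

\pro For $s=1$, (\ref{point}) holds because $U$ is bounded and radially decreasing. For $s<1$ we use
the De Giorgi iteration, as in \cite{DKP}. Given $x^0\in H$ and $r>0$, the function
$u(x)=r^{n/q}U(x^0+rx)$ is a normalized minimizer in a half-space $D$. Put
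$a=\|u\|_{q,D\cap B_2}+N_u^{1/p}(1)$. We claim that $u\le Ca$ in $D\cap B_1$ if $a$ is small.

Let $a\le k\le1$, and put
$$D_j=D\cap B_{1+2^{-j}},\qquad w_j=\big(u-k(1-2^{-j})\big)_+,\qquad Y_j=k^{-p}\int_{D_j}w_j^p.$$
We test (\ref{EL}) with $\eta^pw$. Here $w=w_{j+1}$, and $\eta$ is a cut-off function equal to $1$ in
$D_{j+1}$ and to $0$ for $|x|\ge1+\frac34 2^{-j}$, with $|\nabla\eta|\le C2^j$.
On $D_j\times D_j$ the integrand of ${\cal E}(u,\eta^pw)$ is not less than that of
${\cal E}(w,\eta^pw)$, and (\ref{alg}) applies. For $y\notin D_j$ it is not less than
$-u^{p-1}(y)\eta^p(x)w(x)|x-y|^{-n-sp}$. Also $u^{q-1}w\le C(w^q+k^{p-1}w)$. Hence
$$\|\eta w\|_q^p\le C^{j+1}\int_{D_j}(w^p+k^{p-1}w)+Ca^{q-p}\|\eta w\|_q^p,$$
and the last term is absorbed. Since $w_j\ge2^{-j-1}k$ on $\{w>0\}$, the H\"older inequality gives
$Y_{j+1}\le C^{j+1}Y_j^{2-\theta}$. As $Y_0\le C(a/k)^p$, we have $Y_j\to0$ if $k$ is a large
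multiple of $a$. This proves the claim.

We have $a^p\le C\sum_{j\ge0}2^{-jn}\|U\|^p_{q,H\cap(x^0+B_{2^jr})}$, which tends to zero as $r\to0$,
uniformly in $x^0$. So $U$ is bounded. If $|x^0|=4r$ is large, then $a^p\le CN(r)$ by (\ref{tail}),
and (\ref{point}) follows.

We turn to the second inequality in (\ref{slab}). By (\ref{tail}) we may assume that $h/r$ is small.
Let $\varphi=\eta_{2r}-\eta_{r/2}$ and $\Theta(x)=x+h\varphi(x)e_n$. Then $\Theta$ maps $H$ onto
$H'=\{x_n>h\varphi(x',0)\}$, and the set in question lies in $H\setminus H'$. By (\ref{point}),
$m(H\setminus H')\le C\frac hrN(r)$. Applying (\ref{change}) to $\Theta^{-1}$ and using (\ref{tail}),
we find
$$S_+^{-1}[U\circ\Theta]_H^p\le\nu(H'\times H')+C\tfrac hrN(r),\qquad
\|U\circ\Theta\|_{q,H}^q\ge1-C\tfrac hrN(r).$$
The definition of $S_+$ now yields $1-\nu(H'\times H')\le C\frac hrN(r)$, as required. The first
inequality in (\ref{slab}) is proved in the same way, with $\varphi=\eta_2$ and $r=1$.\fin

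Put $V(r)=r^{-sp}\int_{H\cap B_r}U^p$. For $r\ge1$ we have
\begin{equation}\label{VN}
cV(r)\le N(r)\le C\sum_{j\ge0}2^{-jn}V(2^jr).
\end{equation}

\begin{prop}\label{P5}
Let (\ref{cond}) hold. Then
\begin{equation}\label{slow}
rN(r)=O(\ln r)\quad\mbox{and}\quad rN(r)=o(P(r)),\qquad r\to\infty.
\end{equation}
\end{prop}

\pro By (\ref{weak}), $\int_{H\cap B_r}U^p\le C\int_0^{\sup U}k^{p-1}\min\{r^n,k^{-t}\}\,dk$.
Together with (\ref{VN}) this gives $N(r)\le Cr^{-\min\{sp,\gamma\}}$ for $r\ge2$, with an additional
factor $\ln r$ if $sp=\gamma$. This proves the first relation. It also shows that $g(r)=rN(r)$ is
bounded unless $sp=\gamma=1$.

Let $g$ be bounded. The second relation is obvious if $P(\infty)=\infty$. Otherwise
$g(r)\le C(P(2r)-P(r))\to0$.

Let $g$ be unbounded. Then $sp=\gamma=1$ and $t=p=n$, and for $r\ge1$ the function
$g(r)=\int_HU^p(1+|x|/r)^{-n-1}dx$ increases to infinity. In the layer $r<|x|<2r$ we have
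$U\le Cg^{1/n}(r)/r$ by (\ref{point}). So, by (\ref{weak}), the integral of $U^p$ over this layer is
at most $C\ln(2+g(r))$. We sum over dyadic layers and use $g(2^jr)\le2^{(n+1)j}g(r)$ for $j\ge0$.
This gives
$$rg'(r)=(n+1)\int_HU^p\,\frac{|x|/r}{(1+|x|/r)^{n+2}}\,dx\le C\ln(2+g(r))=o(g(r)).$$
Thus $g'=o(P')$ and $P\to\infty$, whence $g=o(P)$.\fin

By (\ref{slow}), $rP'(r)/P(r)\to0$. Hence $P(\rho r)/P(r)\to1$ as $r\to\infty$ for each $\rho>0$, and
$P(\rho r)\le C\rho^{1/2}P(r)$ for $\rho,r\ge1$. Summing over dyadic intervals, we deduce
\begin{equation}\label{sum}
\int_0^\infty N(r)\min\{1,(b/r)^{3/2}\}\,dr\le CP(b),\qquad b\ge1.
\end{equation}

\section{The problem in a bounded domain}\label{bounded}

\begin{theorem}\label{T1}
Let (\ref{cond}) hold, and let $\Omega$ be a bounded ${\cal C}^1$ domain. Then for every $\lambda>0$
we have $S(\Omega,\lambda)<S_+$, and (\ref{main}) has a minimizer.
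\end{theorem}

The strict inequality comes from a single boundary point. For a function $F$ on $\R^{n-1}$, we denote
by $\overline F(\rho)$ its mean value over the sphere $|x'|=\rho$.

\begin{theorem}\label{T2}
Let (\ref{cond}) hold. There is $\delta=\delta(n,s,p)>0$ with the following property. Suppose that
near the origin a bounded domain $\Omega$ is given by $x_n>F(x')$, where $F\ge0$, $F(0)=0$, the
Lipschitz constant of $F$ is at most $\delta$, and
\begin{equation}\label{dini}
\int_0\overline F(\rho)\,\frac{d\rho}{\rho^3}=\infty.
\end{equation}
Then $S(\Omega,\lambda)<S_+$ for every $\lambda>0$.
\end{theorem}

The range (\ref{cond}) cannot be enlarged, whatever the shape of a smooth domain.

\begin{theorem}\label{T3}
Let $\min\{sp,\gamma\}<\beta\le1$, and let $\Omega$ be a bounded ${\cal C}^{1,\beta}$ domain. Then there
is $\lambda_*\in(0,\infty)$ such that (\ref{main}) has a minimizer for $\lambda<\lambda_*$ and has none
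for $\lambda>\lambda_*$. Moreover,
$$S_+\|u\|_{q,\Omega}^p\le[u]_\Omega^p+\lambda_*\|u\|_{p,\Omega}^p,\qquad u\in W^s_p(\Omega).$$
\end{theorem}

{\bf Corollary}. In a bounded ${\cal C}^{1,1}$ domain, (\ref{main}) has a minimizer for all
$\lambda>0$ if and only if $\frac1s\le p\le\frac{n+1}{s+1}$.

\begin{rem}
For $s=1$, $p=2$ the condition (\ref{cond}) reads $n\ge3$. So the existence theorem of \cite{AM,W}
holds in all bounded ${\cal C}^1$ domains. For all $s$ and $p$, the minimizers are nonconstant
once $\lambda\ge S_+|\Omega|^{-sp/n}$.
\end{rem}

\begin{rem}
The condition (\ref{dini}) may hold at a point where all curvatures vanish, for instance if
$F=|x'|^2/\ln\frac1{|x'|}$. Theorem \ref{T3} makes no assertion about a minimizer for
$\lambda=\lambda_*$.
\end{rem}

{\sc Proof of Theorem \ref{T2}}.~ Composing $F$ with the projection onto a small ball, we may assume
that $F$ is defined on $\R^{n-1}$, bounded, nonnegative and $\delta$-Lipschitz. A number
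$R=R(n,s,p)\ge1$ will be chosen in Section \ref{first}. For $\ep>0$, an orthogonal map ${\cal O}$ of
$\R^{n-1}$ and $z\in\R^{n-1}$ with $|z|\le R$, we put
$$G(x')=\ep^{-1}F\big(\ep{\cal O}(x'+z)\big),\qquad A_G=\{x\in H:\ \delta x_n<G(x')\}.$$
On Lipschitz functions $f=f(x')$ we define the linear functional
$$\Lambda(f)=\int j_{fe_n}\,d\nu,\qquad\mbox{so that}\quad|\Lambda(f)|\le C\|\nabla f\|_\infty.$$

Suppose that $S(\Omega,\lambda)\ge S_+$. In Section \ref{test} we deduce that for all $\ep,{\cal O},z$
\begin{equation}\label{basic}
0\le\Lambda(G)+C_0\delta^2\sigma(A_G)+C_1N(1/\ep).
\end{equation}
Here $C_0=C_0(n,s,p)$, and $C_1$ does not depend on $\ep,{\cal O},z$.

We are going to average this inequality. Fix a smooth, radial, nonincreasing probability density
$\omega$ on $\R^{n-1}$ which is constant for $|z|\le\frac12$ and vanishes for $|z|\ge1$. Put
$\omega_R(z)=R^{1-n}\omega(z/R)$. For $0<\tau<1$ consider the finite measure
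$$d\pi=W(\ep)\,d\ep\,d{\cal O}\,\omega_R(z)\,dz,\qquad W(\ep)=\ep^{-\frac12}(\ep^2+\tau^2)^{-\frac34},$$
where $d{\cal O}$ is the Haar probability measure. Put also
$$\Gamma(a)=\Big(\frac a{a\vee R}\Big)^{\frac32}P(a\vee R),\qquad
{\cal I}_\tau=\int_0^\infty\overline F(\rho)\,\Gamma(\rho/\tau)\,\frac{d\rho}{\rho^3}.$$
This integral is finite, because $\overline F(\rho)\le C\min\{\rho,1\}$ and
$\Gamma(a)\le C\min\{a^{3/2},a^{1/2}\}$. In Sections \ref{first} and \ref{second} we prove that
\begin{equation}\label{gain}
\int\Lambda(G)\,d\pi\le-c_2\,{\cal I}_\tau,
\end{equation}
\begin{equation}\label{loss}
\int\sigma(A_G)\,d\pi\le C_3\,\delta^{-1}\,{\cal I}_\tau,
\end{equation}
where $c_2$ and $C_3$ depend only on $n,s,p$. Further, by (\ref{sum}),
$$\int N(1/\ep)\,d\pi=\int_0^\infty N(r)(1+\tau^2r^2)^{-\frac34}\,dr\le CP(1/\tau).$$

Let $\delta\le c_2/(2C_0C_3)$. Integrating (\ref{basic}), we see that ${\cal I}_\tau/P(1/\tau)$ is
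bounded. For each $\rho>0$ we have $\Gamma(\rho/\tau)/P(1/\tau)\to1$ as $\tau\to0$. By the Fatou lemma,
the integral in (\ref{dini}) is finite. This contradiction proves the theorem.\fin

{\sc Proof of Theorem \ref{T1}}.~ Take a ball which contains $\Omega$ and touches $\partial\Omega$.
In coordinates centered at the touching point, $\Omega$ is locally the epigraph of a function
$F\in{\cal C}^1$ with $F(0)=0$, $\nabla F(0)=0$ and $F\ge c|x'|^2$. So Theorem \ref{T2} and
Proposition \ref{P1} apply.\fin

{\sc Proof of Theorem \ref{T3}}.~ In Section \ref{large} we show that
\begin{equation}\label{equal}
S(\Omega,\lambda)=S_+\quad\mbox{for some }\lambda<\infty.
\end{equation}
The function $S(\Omega,\cdot)$ is concave and nondecreasing, and it does not exceed
$\min\{S_+,\lambda|\Omega|^{sp/n}\}$. Hence there is a least $\lambda_*>0$ satisfying (\ref{equal}).
For $\lambda<\lambda_*$ Proposition \ref{P1} gives a minimizer. A minimizer for some
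$\lambda>\lambda_*$ would show that $S(\Omega,\lambda_*)<S_+$.\fin

\section{Test functions and derivation of (\ref{basic})}\label{test}

For a Lipschitz vector field $X$ on $\overline H$ we put
$$L(X)=\int j_X\,d\nu-\theta\int\dv X\,dm.$$
If the Lipschitz constant of $X$ is small, then (\ref{change}) and the Cauchy inequality give
\begin{equation}\label{quot}
Q(X):=\frac{[U\circ\Theta^{-1}]^p_{\Theta(H)}}{S_+\|U\circ\Theta^{-1}\|^p_{q,\Theta(H)}}
=1+L(X)+O\Big(\int|X|_*^2\,d\nu+\int|\nabla X|^2dm\Big).
\end{equation}
Suppose that $X_n=0$ on $\partial H$. For small $|\tau|$ the map $x+\tau X(x)$ takes $H$ onto itself,
so $Q(\tau X)\ge1$. Hence $L(X)=0$. By linearity, every Lipschitz field satisfies
\begin{equation}\label{trace}
L(X)=\Lambda\big(X_n|_{\partial H}\big).
\end{equation}

Now take $X=(G(x')-\delta x_n)_+\,e_n$. Since $G\ge0$, we have $X_n=G$ on $\partial H$ and
$\Theta(H)=\{x_n>G(x')\}$. Moreover, $|X|_*\le C\delta$, and $|X|_*$ vanishes for $\nu$-almost all
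pairs with both points outside $A_G$. By (\ref{quot}) and (\ref{trace}),
\begin{equation}\label{Q}
Q(X)\le1+\Lambda(G)+C_0\delta^2\sigma(A_G).
\end{equation}

The map $\Psi(x)=\ep\big({\cal O}(x'+z),\,x_n+X_n(x)\big)$ takes $H$ onto $D=\{x_n>F(x')\}$.
The function $v=\ep^{-n/q}\,U\circ\Psi^{-1}$ satisfies
$$[v]_D^p=S_+Q(X)\|v\|_q^p,\qquad 1-\delta\le\|v\|_q^q\le1.$$
Fix $r_0$ such that $\Omega\cap B_{4r_0}=D\cap B_{4r_0}$. We have $|\Psi(0)|\le2\ep R$ and
$|\Psi(x)-\Psi(0)|\asymp\ep|x|$. So (\ref{tail}) gives $T_v(r_0)+N_v(r_0)\le CN(1/\ep)$ for small
$\ep$. By (\ref{cut}) and (\ref{dom}), the function $u=\eta_{r_0}v$ satisfies
$$[u]_\Omega^p+\lambda\|u\|_p^p\le[v]_D^p+CN(1/\ep),\qquad\|u\|_q^q\ge\|v\|_q^q-CN(1/\ep).$$
Thus the assumption $S(\Omega,\lambda)\ge S_+$ implies $Q(X)\ge1-CN(1/\ep)$ for $\ep\le\ep_0$, where
$\ep_0$ does not depend on ${\cal O}$ and $z$. Together with (\ref{Q}) this is (\ref{basic}).
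For $\ep>\ep_0$ we have $N(1/\ep)\ge c$ and $|\Lambda(G)|\le C\delta$, so (\ref{basic}) holds after
enlarging $C_1$.

\section{Estimate of the linear term and derivation of (\ref{gain})}\label{first}

We first show that the energy of $U$ lies, on average, farther from $\partial H$ than its mass.

\begin{prop}\label{P6}
Let (\ref{cond}) hold. For all large $b$,
$$\Phi(b):=\int_{B_b\times B_b}x_n\,d\nu-\int_{B_b}x_n\,dm\ge cP(b).$$
\end{prop}

\pro By (\ref{tail}) and (\ref{slow}), $\int x_n\,dm\le C\int_0^\infty N^{q/p}dr<\infty$.

{\bf 1}. Let $P(\infty)<\infty$. The sharp inequality in the half-space $H_h=\{x_n>h\}$, applied to the
restriction of $U$, reads $\nu(H_h\times H_h)\ge m^\theta(H_h)$. Therefore
$$\lim_{b\to\infty}\Phi(b)=\int_0^\infty\big(\nu(H_h\times H)-m(H_h)\big)\,dh
\ge\int_0^\infty\big(m^\theta(H_h)-m(H_h)\big)\,dh.$$
The last integral is positive, since $m(H_h)$ decreases continuously from $1$ to $0$.

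{\bf 2}. Let $P(\infty)=\infty$. It suffices to show that $\int_{B_b\times B_b}x_n\,d\nu\ge cP(b)$.
If $s=1$, the bound for $N$ in the proof of Proposition \ref{P5} forces $\gamma=1$ and
$P(b)\le C\ln b$. In this case $|\nabla U|^p\asymp|x|^{-n-1}$ at infinity, and the claim follows.

Let $s<1$, and put $P_0(b)=\int_1^bV\,dr$. By (\ref{VN}),
$$P(b)\le C+C\sum_{j\ge0}2^{-j(n+1)}\big(P_0(b)+P(2^jb)-P(b)\big)\le CP_0(b)+o(P(b)).$$
So $P_0(b)\ge cP(b)$ for large $b$.

Take $\ell>1$ and put $D_r=\{y:\ |y|<2\ell r,\ y_n>\ell r\}$. We integrate the inequality
$U^p(x)\le C|U(x)-U(y)|^p+CU^p(y)$ over $x\in H\cap B_r$ and average it over $y\in D_r$. This gives
$$V(r)\le C(\ell)\,\nu(B_r\times D_r)+C\ell^{sp-n}V(2\ell r),$$
where the last constant does not depend on $\ell$. Now we integrate over $1<r<b/2\ell$. A pair $(x,y)$
is counted only for $r<y_n/\ell$. Hence, for $\ell$ large and fixed,
$$P_0(b/2\ell)\le C\int_{B_b\times B_b}y_n\,d\nu+\tfrac12P_0(b).$$
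Finally, $P_0(b)-P_0(b/2\ell)\le C(P(b)-P(b/2\ell))=o(P(b))$. As $\nu$ is symmetric, the claim
follows.\fin

\begin{prop}\label{P7}
Let (\ref{cond}) hold. There is $c>0$ such that for every $M$ and all $b\ge b_0(M)$ the following is
true. If $f\in{\cal C}^3(\R^{n-1})$, $\nabla f(0)=0$, $\nabla^2f(0)$ is the identity matrix, and
$$|\nabla f|\le Mb,\qquad|\nabla^3f|\le M/b,$$
then $\Lambda(f)\le-cP(b)$.
\end{prop}

\pro Consider the conformal vector field $K(x)=\frac12|x|^2e_n-x_nx$. It satisfies
$$\dv K=-nx_n,\qquad(K(x)-K(y))\cdot(x-y)=-\tfrac12(x_n+y_n)|x-y|^2.$$
Hence, for all $0<s\le1$,
$$j_K=-(n-sp)\,\frac{x_n+y_n}2,\qquad\theta\dv K=-(n-sp)\,x_n.$$
Put $X=\eta_bK+g(x')e_n$, where $g=f-\frac12\eta_b(x',0)|x'|^2$. By (\ref{trace}), $\Lambda(f)=L(X)$.
The Lipschitz constant of $X$ is at most $C(M)b$, and $|\nabla g|\le M|x'|^2/b$ for $|x'|\le b$.
Consequently $|j_X-j_K|\le C(M)(|x|\vee|y|)^2/b$ on $B_b\times B_b$, and $\dv X=\dv K$ in $B_b$.
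By (\ref{tail}),
$$\big|\Lambda(f)+(n-sp)\Phi(b)\big|\le C(M)\Big(bN(b)+\frac1b\int_0^brN(r)\,dr\Big).$$
The right-hand side is $o(P(b))$ by (\ref{slow}), and Proposition \ref{P6} completes the proof.\fin

To compute the average of $G$, we introduce the functions
$$\psi_a(\xi)=|\xi|^2\Big(1+\frac{|\xi|^2}{a^2}\Big)^{-\frac34},\qquad f_a=\omega_R*\psi_a,
\qquad\xi\in\R^{n-1},\ a>0.$$
The weight $W$ satisfies
\begin{equation}\label{W}
W(\rho/|\xi|)=\rho^{-2}\psi_{\rho/\tau}(\xi).
\end{equation}
So the substitution $\rho=\ep|x'+z|$ gives
\begin{equation}\label{aver}
\int G(x')\,d\pi=\int_0^\infty\overline F(\rho)\,f_{\rho/\tau}(x')\,\frac{d\rho}{\rho^3}.
\end{equation}

Put $b=a\vee R$. In the next two estimates the constants depend neither on $a$ nor on $R$. First,
\begin{equation}\label{upper}
|\nabla^kf_a|\le Ca^{\frac32}b^{\frac12-k},\qquad k=1,3.
\end{equation}
Indeed, $|\nabla^k\psi_a(\xi)|\le Ca^{3/2}(a+|\xi|)^{\frac12-k}$ for $0\le k\le3$. This gives
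(\ref{upper}) at once if $a\ge R$ or $|x'|\ge2R$. In the remaining case we put the derivatives on
$\omega_R$ and use the bound with $k=0$.

Second, $f_a$ is radial, so $\nabla f_a(0)=0$ and $\nabla^2f_a(0)$ is $\alpha$ times the identity
matrix, where
\begin{equation}\label{lower}
(n-1)\alpha=-\int\nabla\omega_R\cdot\nabla\psi_a\,d\xi\ge c\,(a/b)^{\frac32}.
\end{equation}
To see this, note that the radial derivative of $\psi_a$ is at least $\psi_a(\xi)/(2|\xi|)$. On the
support of $\nabla\omega_R$ this is at least $cR(a/b)^{3/2}$, while $\int|\nabla\omega_R|=c/R$.

By (\ref{upper}) and (\ref{lower}), the function $f_a/\alpha$ satisfies the assumptions of Proposition
\ref{P7} with $M=M(n)$. We now fix $R=b_0(M)\vee1$. Then
$$\Lambda(f_a)\le-c\,\alpha P(b)\le-c_2\Gamma(a)\qquad\mbox{for all }a>0.$$
The functional $\Lambda$ integrates difference quotients (for $s=1$, the gradient) against a finite
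measure. By the Fubini theorem it commutes with both integrals in (\ref{aver}). Indeed, on the left we
have $|\nabla G|\le\delta$, and on the right $|\nabla f_a|\le C\min\{a^{3/2},a\}$. This proves
(\ref{gain}).

\section{Estimate of the remainder and derivation of (\ref{loss})}\label{second}

Fix $x\in H$, and put $\xi=x'+z$, $\rho=\ep|\xi|$, $e={\cal O}\xi/|\xi|$. The condition $x\in A_G$
becomes $x_n<|\xi|F(\rho e)/(\delta\rho)$. By the Fubini theorem and (\ref{W}),
$$\int\sigma(A_G)\,d\pi=\int_0^\infty\int_{|e|=1}
J\Big(\frac\rho\tau,\frac{F(\rho e)}{\delta\rho}\Big)\,de\,\frac{d\rho}{\rho^2},$$
where $de$ is the uniform probability measure and
$$J(a,h)=\int_{\R^{n-1}}\frac{\psi_a(\xi)}{|\xi|}
\int_{\{x_n<h|\xi|\}}\omega_R(\xi-x')\,d\sigma(x)\,d\xi.$$
So (\ref{loss}) will follow from the estimate $J(a,h)\le Ch\,\Gamma(a)$. Recall that $R$ is already
fixed, and note that $\psi_a(\xi)\le|\xi|^2\min\{1,(a/|\xi|)^{3/2}\}$.

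\begin{enumerate}
\item For $|\xi|\le4R$ only points with $|x'|\le5R$ contribute. By (\ref{slab}), the inner integral is
at most $Ch|\xi|$. This part of $J$ is therefore at most $Ch\min\{1,a^{3/2}\}\le Ch\,\Gamma(a)$.

\item For $r\le|\xi|\le2r$ with $r\ge4R$, only points with $\frac r2\le|x'|\le4r$ and $x_n<2rh$
contribute. By (\ref{slab}), this set has $\sigma$-measure at most $ChN(r)$. Integrating first in
$\xi$, we bound this part of $J$ by $Ch\,rN(r)\min\{1,(a/r)^{3/2}\}$. The sum over $r=2^jR$, $j\ge2$,
is at most
$$Ch\int_R^\infty N(r)\min\{1,(a/r)^{\frac32}\}\,dr\le Ch\,\Gamma(a),$$
by (\ref{sum}) with $b=a\vee R$.
\end{enumerate}

This proves (\ref{loss}).

\section{Minimizers for large $\lambda$ and derivation of (\ref{equal})}\label{large}

As is usual for sharp inequalities with a lower order term (cf.\ \cite{HV}), we argue by
contradiction. If (\ref{equal}) fails, then for every $\lambda\ge1$ there is a normalized minimizer
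$u=u_\lambda$, and
\begin{equation}\label{less}
[u]_\Omega^p+\lambda\|u\|_p^p<S_+.
\end{equation}
Below $\lambda$ is large, and the constants do not depend on it.

\begin{enumerate}
\item {\it The concentration scale.} Choose $\ep=\ep(\lambda)$ such that
${\cal M}_u(\ep)=1-\kappa_0$, and place the origin at the center of a ball where this maximum is
reached. Then (\ref{cacc}) holds for all $r\ge\ep$. Since $\|u\|_p\to0$, (\ref{local}) shows that
${\cal M}_u(r)\to1$ for each fixed $r$. Thus $\ep\to0$.

Fix $\kappa>0$ so small that $(1-\kappa)^2>(1-\kappa_0)^{1-\theta}$. By (\ref{local}) with $r=\ep$,
\begin{equation}\label{scale}
\ep^{sp}\le C\|w\|_p^p\quad\mbox{if}\quad 0\le w\le u,\quad[w]_\Omega\le[u]_\Omega,\quad
\|w\|_q^q\ge1-\kappa.
\end{equation}

\item {\it Flattening.} Fix a small $r_0$ depending on $\Omega$. In suitable coordinates,
$\Omega$ coincides in $B_{4r_0}$ with an epigraph $\{x_n>F(x')\}$ such that
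$|\nabla F(x')|\le C\min\{|x'|,r_0\}^\beta$. Indeed, if $B_{4r_0}\subset\Omega$, we take $F$ constant.
Otherwise we direct the $x_n$ axis along the inner normal at a boundary point nearest to the origin.

The field $X=-F(x')e_n$ generates a volume preserving map of this epigraph onto $H$, and
$|X|_*\le C\min\{|x|\vee|y|,r_0\}^\beta$. By (\ref{cacc}), $T_u(r_0)+N_u(r_0)\le C\|u\|_p^p$.
Applying (\ref{cut})--(\ref{change}) to $\eta_{r_0}u$, we obtain
$$S_+\le[u]_\Omega^p+C\int(|x|\vee|y|)^\beta\,dE_u+C\|u\|_p^p.$$
We compare this with (\ref{less}) and use (\ref{cacc}) again. With $d={\rm diam}\,\Omega$, we get
\begin{equation}\label{key}
\lambda\|u\|_p^p\le C\int_0^{2d}r^{\beta-1}T_u(r)\,dr
\le C\ep^\beta+C\int_0^dr^{\beta-1}N_u(r)\,dr.
\end{equation}

\item {\it The case $sp<\beta$.} We have $N_u(r)\le r^{-sp}\|u\|_p^p$, and
$\ep^\beta\le\ep^{sp}\le C\|u\|_p^p$ by (\ref{scale}). So (\ref{key}) gives $\lambda\le C$, a
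contradiction.

\item {\it The case $\gamma<\beta\le sp$.} Now $t>p$. By (\ref{weak}),
$\int_{\Omega\cap B_r}u^p\le C\mu^pr^{sp-\gamma}$, and hence $N_u(r)\le C\mu^pr^{-\gamma}$.

Also by (\ref{weak}), $\|\min\{u,k\}\|_q^p\le Ck\mu^{p-1}$. Therefore (\ref{scale}) applies to
$w=(u-k)_+$ if $k=c\mu^{1-p}$ with a small $c$. By the H\"older inequality and (\ref{weak}),
$$\ep^n\le C|\{u>k\}|\le C\mu^{pt},\qquad\mbox{that is,}\qquad\ep^\gamma\le C\mu^p.$$
Since $\gamma<\beta$, (\ref{key}) yields
\begin{equation}\label{mu}
\lambda\|u\|_p^p\le C\mu^p.
\end{equation}

It remains to bound $\mu$ from above. By (\ref{scale}) and (\ref{less}), $\ep^{sp}\le C/\lambda$.
So we can choose $r\ge\ep$ with $r^{-sp}\asymp\lambda$. We test (\ref{EL}) with $\eta_{2r}$ and use
both inequalities (\ref{cacc}):
\begin{multline*}
\tfrac12S(\Omega,1)\,\mu^{p-1}\le T_u^{1-\frac1p}(2r)\,[\eta_{2r}]_{\R^n}
+\lambda\int_{\Omega\cap B_{4r}}u^{p-1}\le\\
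\le C\|u\|_p^{p-1}r^{\frac np}(r^{-sp}+\lambda)\le C\|u\|_p^{p-1}r^{\frac np-sp}.
\end{multline*}
As $(n-sp^2)/(p-1)=\gamma-sp$, this means that $\mu^p\le Cr^\gamma\lambda\|u\|_p^p$.
Since $r\to0$, this contradicts (\ref{mu}).
\end{enumerate}

Thus (\ref{equal}) holds, and all three theorems are proved.

\begin{thebibliography}{99}
\small

\bibitem{AM} Adimurthi, G.~Mancini, The Neumann problem for elliptic equations with critical
nonlinearity, in: Nonlinear Analysis, Scuola Norm. Sup., Pisa, 1991, 9--25.

\bibitem{Au} T.~Aubin, Probl\`emes isop\'erim\'etriques et espaces de Sobolev, J. Diff. Geom.
{\bf 11} (1976), 573--598.

\bibitem{BMS} L.~Brasco, S.~Mosconi, M.~Squassina, Optimal decay of extremals for the fractional
Sobolev inequality, Calc. Var. PDE {\bf 55} (2016), Art.~23.

\bibitem{BL} H.~Brezis, E.~Lieb, A relation between pointwise convergence of functions and
convergence of functionals, Proc. AMS {\bf 88} (1983), 486--490.

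\bibitem{Ch} P.~Cherrier, Meilleures constantes dans des in\'egalit\'es relatives aux espaces de
Sobolev, Bull. Sci. Math. {\bf 108} (1984), 225--262.

\bibitem{CTW} E.~Cinti, M.~Talluri, T.~Weth, Existence and non-existence results for a fractional
Lane--Emden equation with nonlocal Neumann conditions, arXiv:2608.11842.

\bibitem{DDPV} A.~DelaTorre, S.~Dipierro, A.~Pistoia, E.~Valdinoci, A fractional critical problem in
the halfspace with Neumann conditions, arXiv:2608.12890.

\bibitem{DN} A.V.~Demyanov, A.I.~Nazarov, On the existence of extremal functions in Sobolev embedding
theorems with critical exponents, St. Petersburg Math. J. {\bf 17} (2006), 773--796.

\bibitem{DKP} A.~Di Castro, T.~Kuusi, G.~Palatucci, Local behavior of fractional $p$-minimizers,
Ann. Inst. H. Poincar\'e C {\bf 33} (2016), 1279--1299.

\bibitem{DPV} E.~Di Nezza, G.~Palatucci, E.~Valdinoci, Hitchhiker's guide to the fractional Sobolev
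spaces, Bull. Sci. Math. {\bf 136} (2012), 521--573.

\bibitem{FJX} R.L.~Frank, T.~Jin, J.~Xiong, Minimizers for the fractional Sobolev inequality on
domains, Calc. Var. PDE {\bf 57} (2018), Art.~43.

\bibitem{GT} S.~Gandal, J.~Tyagi, The Neumann problem for a class of semilinear fractional equations
with critical exponent, arXiv:2301.03258.

\bibitem{HV} E.~Hebey, M.~Vaugon, Meilleures constantes dans le th\'eor\`eme d'inclusion de Sobolev,
Ann. Inst. H. Poincar\'e C {\bf 13} (1996), 57--93.

\bibitem{Ls} P.-L.~Lions, The concentration-compactness principle in the calculus of variations. The
limit case, Rev. Mat. Iberoam. {\bf 1} (1985), no.~1, 145--201; no.~2, 45--121.

\bibitem{MN} R.~Musina, A.I.~Nazarov, Sobolev inequalities for Neumann Laplacians on half spaces,
arXiv:1708.01567.

\bibitem{N} A.I.~Nazarov, On the Dirichlet problem generated by the Maz'ya--Sobolev inequality,
arXiv:1101.1616.

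\bibitem{Ta} G.~Talenti, Best constant in Sobolev inequality, Ann. Mat. Pura Appl. {\bf 110} (1976),
353--372.

\bibitem{Us} N.S.~Ustinov, On solvability of a critical semilinear problem with the spectral Neumann
fractional Laplacian, St. Petersburg Math. J. {\bf 33} (2022).

\bibitem{W} X.-J.~Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev
exponents, J. Diff. Equations {\bf 93} (1991), 283--310.

\end{thebibliography}

\end{document}
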